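# Exact Quasinormal Frequencies from Asymptotic Ones for Black Holes in Non–Asymptotically Flat Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monodromy matching gives the leading behavior of highly damped quasinormal frequencies, and corrections to it have been computed as formal series. We prove that these series diverge and that they nevertheless determine the frequencies exactly. For Schwarzschild Anti–de Sitter black holes and branes in dimension $D\ge4$, every sufficiently large frequency equals a Borel sum of its large–overtone expansion, with no non–perturbative term to be added. For the four dimensional Schwarzschild de Sitter black hole, the equation of Cardoso, Natário and Schiappa becomes exact once its constant coefficient is replaced by Borel sums of a series determined at the curvature singularity. The main step is a Gevrey estimate for the Stokes multiplier of that singularity, to all orders in fractional powers of the frequency.

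## 1. Introduction

The highly damped quasinormal frequencies of a black hole are governed by the wave equation near the curvature singularity. Motl and Neitzke [1] turned this fact into a method of calculation in asymptotically flat spacetime. Cardoso, Natário and Schiappa [2] carried the method over to the four dimensional Schwarzschild de Sitter (dS) and large Schwarzschild Anti–de Sitter (AdS) solutions, and general dimensions followed in [3]. First corrections, in fractional powers of the overtone number, were found in [4, 5] for flat asymptotics and in [6, 7] with a cosmological constant. Further corrections have recently been obtained from the thermal operator product expansion [8] and related to the geometry of the interior [9].

These expansions describe a limit. They do not say whether the full series converges, or whether it determines any actual frequency, since exponentially small terms are invisible to it. Exact WKB analysis has addressed such questions for other black hole series [10, 11, 12]. Its standard connection formulae do not settle this one: at fixed angular momentum the turning points merge with the singularity, and the reflection coefficient there is itself an infinite series.

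In this paper we answer both questions. In AdS we prove that, for all large $n$,

$$
p\,\omega_n=w_n+\int_0^{e^{i\theta}\infty}e^{-w_n\zeta}B(\zeta)\,d\zeta .
$$

Here $p$ is the complex tortoise distance from the boundary to the singularity, $w_n/p$ is the known asymptotic frequency, $B$ is the Borel transform of the large–overtone series, and $\theta$ is any angle slightly larger than $-\pi/2$. Apart from their mirror images, there are no other large frequencies. In dS we obtain an exact quantization condition whose coefficients are Borel sums. We also prove that the series diverge. To our knowledge these summability and divergence statements are new. Section 2 derives the connection formulae, section 3 applies them to dS and section 4 to AdS. We close with the cases that remain open.

We first fix conventions. Let $m=D-3$, $N=D-2$, and take the metric function

$$
f(r)=ar^2+\kappa-br^{-m},\qquad b>0 .
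$$

Here $\kappa=1$ for spherical and $\kappa=0$ for planar horizons, while $a>0$ in AdS and $a<0$ in dS. With $u=1/r$, the tortoise coordinate satisfies

$$
dy=-\frac{dr}{f}=\frac{du}{Q(u)},\qquad Q(u)=a+\kappa u^2-bu^{m+2}.
$$

The time dependence is $e^{-i\omega t}$, so our frequencies are the complex conjugates of those in [2]. The master equation is [13]

$$
-\frac{d^2\Phi}{dy^2}+V\Phi=\omega^2\Phi,\qquad
V=Q(u)\left[\lambda+\Big(\nu^2-\frac14\Big)\frac{a}{u^2}+\frac{(1-j^2)N^2b}{4}\,u^m\right]. \tag{1.1}
$$

In it $\lambda=\lambda_0+\kappa N(N-2)/4$, where $\lambda_0$ is $\ell(\ell+N-1)$ or the squared wave number. We take $\nu\geq0$ and consider the following fields.

- Scalars of mass $m_\phi$ have $j=0$ and $\nu^2=(D-1)^2/4+m_\phi^2/a$. **In even $D$ we take $m_\phi=0$.** Tensor–type gravitational perturbations obey the massless equation.
- Vector–type gravitational perturbations have $j=2$ and $\nu=(D-3)/2$.
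- Electromagnetic perturbations in $D=4$ have $j=1$ and $\nu=1/2$. We treat these in dS only.

All parameters are fixed as $|\omega|\to\infty$. A quasinormal mode is a nonzero solution for which $(r-r_h)^{i\omega/2k_h}\Phi$ is holomorphic at each horizon $r_h$ of the static region, $k_h>0$ being the surface gravity. In AdS we put $y=0$ at the boundary and also require $\Phi\propto y^{1/2+\nu}(1+o(1))$. The spectrum is symmetric under $\omega\to-\bar\omega$.

Near the boundary, $V-(\nu^2-\frac14)/y^2$ is holomorphic. Near the singularity put $\xi=-\int_0^r dr/f=r^N/(Nb)+\cdots$. Then $r$ is a holomorphic function of $\xi^{1/N}$, and expanding (1.1) gives

$$
\xi^2V=\frac{j^2-1}{4}+g\,\xi^{\alpha}+O(\xi^{\alpha+1/N}), \tag{1.2}
$$

with

$$
\alpha=\frac mN,\qquad g=\frac{(Nb)^\alpha}{b}\left[\frac{\kappa(j^2-1)}{4(2m+1)}-\frac{\lambda}{N^2}\right].
$$

If $\kappa=\lambda=0$ this coefficient vanishes, and we take instead

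$$
\alpha=\frac{m+2}N,\qquad g=\frac{a(Nb)^\alpha}{b}\left[\frac{1-j^2}{4(2m+3)}-\frac{\nu^2-\frac14}{N^2}\right].
$$

Thus $g\ne0$, except for one nonzero value of the scalar mass on a brane at zero momentum.

## 2. Connection Formulae to All Orders

In this section $\xi$ is any tortoise coordinate, possibly rescaled by a constant. We write $[\Phi,\Psi]=\Phi\Psi'-\Phi'\Psi$ and study

$$
\Phi''=(s^2+U)\Phi \tag{2.1}
$$

for large $s$, with $U$ the correspondingly rescaled potential.

**Gevrey expansions.** Let $\hat F=\sum_{i\ge0}F_is^{-i/N}$. We write $F\sim\hat F$ in a sector if, on each closed subsector, $F$ is holomorphic for large $|s|$ and

$$
\Big|F(s)-\sum_{i<M}F_is^{-i/N}\Big|\le CA^M\,\Gamma(1+M/N)\,|s|^{-M/N}\quad\text{for all }M. \tag{2.2}
$$

Explicit powers and exponentials of $s$ are understood to be divided out first. We use four classical facts [14]. They hold for Banach space valued functions, and hence uniformly in parameters.

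- **(G1)** These expansions respect algebraic operations and composition with holomorphic functions. Moreover $F\sim0$ if and only if $F=O(e^{-c|s|})$ on closed subsectors.
- **(G2)** (Borel–Ritt.) A series with $|F_i|\le CA^i\Gamma(1+i/N)$ is the expansion of some function on any given sector of opening less than $\pi$.
- **(G3)** (Ramis–Sibuya.) Let finitely many open sectors cover $\arg s\in\mathbb R/2\pi N\mathbb Z$. Suppose they carry bounded holomorphic functions whose differences on overlaps are exponentially small. Then these functions have one common expansion in the sense (2.2).
- **(G4)** (Watson.) Let $F\sim\hat F$ in an open sector containing the closed half–plane $|\arg s+\theta|\le\pi/2$. Then $B(\zeta)=\sum_{i\ge1}F_i\zeta^{i/N-1}/\Gamma(i/N)$ converges for small $\zeta\neq0$ and continues along $\arg\zeta=\theta$ with at most exponential growth. For large $\operatorname{Re}(se^{i\theta})$, the function $F$ equals the Borel sum $F_0+\int_0^{e^{i\theta}\infty}e^{-s\zeta}B(\zeta)\,d\zeta$.

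**Regular points.** Setting $\Phi'/\Phi=s+R$ gives

$$
2sR+R'+R^2=U. \tag{2.3}
$$

This equation has a unique formal solution $\hat R(\xi,s)=\sum_{i\geq1}R_i(\xi)s^{-i}$, with $R_1=U/2$. We claim that every solution $R$ which stays bounded on a disc as $s\to\infty$ satisfies $R\sim\hat R$ on smaller discs.

The difference $d$ of two bounded solutions obeys $d'=-(2s+O(1))d$. Integrate this from a point at distance $\rho$, lying in the direction of decreasing $\operatorname{Re}(s\xi)$. The result is $d=O(e^{-2\rho|s|})$.

Bounded solutions exist on small discs in every narrow sector. Impose the Cauchy data of $e^{s\xi}$ at a point from which $\operatorname{Re}(s\xi)$ increases towards the disc. The Volterra equation for $\Phi e^{-s\xi}$ has kernel

$$
\frac{1-e^{-2s(\xi-\xi')}}{2s}\,U(\xi'), \tag{2.4}
$$

so $\Phi=e^{s\xi}(1+O(1/s))$, and Cauchy's estimate bounds $R$. By (G3) these solutions have a common expansion. It solves (2.3), which proves the claim.

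Fix a base point, and put

$$
\hat S(\xi,s)=\int^\xi\hat R\,d\xi,\qquad \hat\Psi_\pm=e^{\pm s\xi+\hat S(\xi,\pm s)},\qquad \hat\Omega=[\hat\Psi_-,\hat\Psi_+]=2s(1+\cdots).
$$

The series $\hat\Omega$ does not depend on $\xi$. We say that a solution has *type* $\pm$ on a connected open set if $\Phi'/\Phi\mp s$ is locally bounded there as $s\to\infty$. If such a solution satisfies $\Phi\sim\hat h\hat\Psi_\pm$ at one point, integrating $R$ shows that it does so throughout the set. We call $\hat h$ its *amplitude*. Where a solution of type $-$ and one of type $+$ overlap, their Wronskian has the expansion $\hat\Omega$ times the product of their amplitudes.

**Absence of logarithms.** We need $\hat S$ to be single valued around both $r=0$ and $r=\infty$. Since $d/dy=Q\,d/du$ and $V$ contains the factor $Q$, induction in (2.3) shows that each $R_i\,dy$ is a Laurent polynomial in $u$ times $du$. It therefore suffices to show that its residue at $u=0$ vanishes.

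For odd $D$, both $Q$ and $V$ are even in $u$. The $R_i$ with odd $i$ are then even, and contribute no residue. The others are exact, because (2.3) implies

$$
\hat R(s)+\hat R(-s)=-\big(\log[2s+\hat R(s)-\hat R(-s)]\big)' .
$$

For even $D$, we first check that all solutions are single valued around $u=0$. The exponents $\frac12\pm\nu$ are integers, so the only possible obstruction is a logarithm at the odd relative order $2\nu$. The first odd term of $y^2V$ has order at least $m+2$, so there is no obstruction when $2\nu=m$. For the massless scalar, $2\nu=m+2$. In that case $\phi=u^{N/2}\Phi$ obeys

$$
u^NQ\,\partial_u(u^{-N}Q\,\partial_u\phi)=(s^2+\lambda_0Q)\phi .
$$

The only term that could obstruct is the odd part of $Q$ on the left acting on the leading term $\phi=1$, and this gives zero.

Now take $s>0$ and impose the Cauchy data of $e^{sy}$ at a small point $y=-\rho$. Every point of a smaller annulus around $y=0$ can be reached by a path, staying away from $0$, on which $\operatorname{Re}y$ does not decrease. Hence $\Phi e^{-sy}=1+O(1/s)$ on the annulus. As $\Phi$ is single valued, $\oint R\,dy=0$, and therefore $\oint\hat R\,dy=0$.

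**Singular points.** Let $U=(\mu^2-\frac14)/\xi^2+U_1$, where $\mu\ge0$ and $\xi^2U_1$ is a holomorphic function of $\xi^{1/N}$ vanishing at $0$. This covers the singularity, where $\mu=j/2$. It also covers the boundary, where $\mu=\nu$ and $N$ is replaced by $1$.

Put $\gamma=\mu+\frac12$, and let $\Phi$ be the Frobenius solution $\xi^\gamma(1+\cdots)$. The bracket is holomorphic in $\xi^{1/N}$ and entire in $s^2$. For $|\arg(s\xi)|\le\pi/2-\epsilon$, write

$$
\Phi=\Gamma(1+\mu)(2/s)^\mu\sqrt\xi\,I_\mu(s\xi)\,H .
$$

Variation of constants along the segment $[0,\xi]$ gives

$$
H(\xi)=1+\int_0^\xi\xi'\left[I_\mu K_\mu(s\xi')-I_\mu(s\xi')^2\,\frac{K_\mu(s\xi)}{I_\mu(s\xi)}\right]U_1(\xi')H(\xi')\,d\xi'. \tag{2.5}
$$

The usual Bessel estimates bound the square bracket by $C(1+\log_+|s\xi'|^{-1})/(1+|s\xi'|)$. The integral operator therefore has norm $o(1)$, and

$$
\Phi=C_\mu\, s^{-\gamma}e^{s\xi}(1+o(1)),\qquad C_\mu=2^\mu\Gamma(1+\mu)/\sqrt{2\pi}. \tag{2.6}
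$$

This holds locally uniformly at every $\xi\neq0$ such that $U$ is holomorphic along $(0,\xi]$. In particular $\Phi$ has type $+$ there.

We now improve (2.6) to all orders. For each $\theta$ take the point $\xi_\theta=\rho e^{-i\theta}$, with $\rho$ small and fixed, and the sector $|\arg s-\theta|<\pi/4$. By (G2), choose $S_\theta\sim\hat S(\xi_\theta,s)$ on that sector, and set

$$
q_\theta(s)=\log\big(C_\mu^{-1}s^\gamma e^{-s\xi_\theta}\Phi(\xi_\theta,s)\big)-S_\theta(s).
$$

By (2.6), $q_\theta\to0$. On the overlap of two sectors, $\Phi$ has type $+$ along the arc from $\xi_\theta$ to $\xi_{\theta'}$. The two logarithms thus differ by $\int R\,d\xi\sim\hat S(\xi_{\theta'},s)-\hat S(\xi_\theta,s)$. Hence $q_\theta-q_{\theta'}\sim0$, so this difference is exponentially small.

When $\theta$ increases by $2\pi N$, the product $s^\gamma\Phi$ is unchanged. So is $\hat S$, by the absence of logarithms. Thus (G3) applies, and yields a Gevrey series $\hat q$ in $s^{-1/N}$, without constant term, such that

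$$
\Phi\sim\hat A(s)\,\hat\Psi_+,\qquad \hat A(s)=C_\mu\,s^{-\gamma}e^{\hat q(s)},\qquad |\arg(s\xi)|<\pi/2 . \tag{2.7}
$$

Since $\Phi$ is even in $s$, the same formula holds with $s$ replaced by $s_l=e^{-i\pi l}s$, for any integer $l$.

**The Stokes multiplier.** Let $\Theta$ be a short open interval of angles. Call the infinite wedge $\arg\xi\in l\pi+\Theta$ *free* if $u(\xi)$ is holomorphic and nonzero on it, and tends to a simple zero of $Q$, exponentially fast on closed subwedges. Define the sector

$$
\Sigma=\{s:\ |\arg s+\varphi|<\pi/2\ \text{ for some }\varphi\in\Theta\}.
$$

Its opening exceeds $\pi$, as (G4) requires.

For $s\in\Sigma$, a free wedge carries a recessive solution $\chi_l\propto e^{-s_l\xi}(1+o(1))$. It is a Frobenius solution at the corresponding real or complex horizon. Up to normalization, it is therefore meromorphic in the whole $s$–plane.

Fix $\varphi\in\Theta$ with $|\arg s+\varphi|<\pi/2$, and integrate the Volterra equation with kernel (2.4) inwards from infinity, along rays of direction $l\pi+\varphi$. This shows that $\chi_l$ has type $(-1)^{l+1}$ at every point whose ray avoids the singular points and ends in the wedge. These points include the wedge itself and all sufficiently small $\xi$ with $|\arg\xi-l\pi-\varphi|<\pi$. Normalizing $\chi_le^{s_l\xi}=1$ at one fixed point of the wedge gives $\chi_l$ a Gevrey amplitude $\hat h_l=1+\cdots$.

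We evaluate Wronskians at small $\xi$, with $\arg\xi=l\pi+\varphi+\pi/2$ and $\arg\xi=l\pi+\varphi$ respectively. Throughout $\Sigma$ this gives

$$
[\chi_l,\chi_{l+1}]\sim(-1)^l\,\hat\Omega\,\hat h_l\hat h_{l+1},\qquad
[\chi_l,\Phi]\sim(-1)^l\,\hat\Omega\,\hat h_l\,\hat A(s_l). \tag{2.8}
$$

If three consecutive wedges are free, we insert (2.8) into the identity

$$
[\chi_{l-1},\chi_{l+1}][\chi_l,\Phi]=[\chi_{l-1},\chi_l][\chi_{l+1},\Phi]+[\chi_{l-1},\Phi][\chi_l,\chi_{l+1}] .
$$

The result is

$$
[\chi_{l-1},\chi_{l+1}]\sim i(-1)^l\,\hat\Omega\,\hat h_{l-1}\hat h_{l+1}\,\hat\sigma(s_l), \tag{2.9}
$$

where

$$
\hat\sigma(s)=e^{i\pi\mu}\,e^{\hat q(e^{-i\pi}s)-\hat q(s)}+e^{-i\pi\mu}\,e^{\hat q(e^{i\pi}s)-\hat q(s)}=2\cos\pi\mu+\cdots. \tag{2.10}
$$

This is the Stokes multiplier to all orders. The limit $j\to0$ used in [1, 2] is not needed.

**The first fractional power.** At the singularity, $U_1=g\xi^{\alpha-2}+\cdots$ with $0<\alpha<2$ and $\alpha\ne1$. Take $s,\xi>0$ in (2.5). The integral operator has norm $O(s^{-\min(\alpha,1)})$, so all iterates beyond the first are $o(s^{-\alpha})$. The second term in the bracket contributes $O(s^{-2})$. For $\alpha<1$, the first term contributes $g\mathcal M s^{-\alpha}+o(s^{-\alpha})$, where

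$$
\mathcal M(\alpha,\mu)=\int_0^\infty t^{\alpha-1}I_\mu K_\mu(t)\,dt=\frac{\Gamma(\frac\alpha2)\,\Gamma(\mu+\frac\alpha2)\,\Gamma(\frac{1-\alpha}2)}{4\sqrt\pi\,\Gamma(1+\mu-\frac\alpha2)} .
$$

For $\alpha>1$, subtract $\frac12$ from $tI_\mu K_\mu(t)$. The subtracted piece is a multiple of $1/s$, and the remaining integral is the analytic continuation of $\mathcal M$.

The Bessel factor and $\hat S$ contain only integer powers. Hence the first non–integer power in $\hat q$ is $g\mathcal Ms^{-\alpha}$. For $j=0,2$, the first non–integer power in $\hat\sigma/(2\cos\pi\mu)$ is then

$$
-c\,s^{-\alpha},\qquad c=(1-\cos\pi\alpha)\,g\,\mathcal M(\alpha,j/2), \tag{2.11}
$$

and $c\ne0$ whenever $g\neq0$.

**A divergence criterion.** Suppose that $F$ is meromorphic in the whole plane, and that $F\sim\hat F$ in a sector of opening greater than $\pi$. If $\hat F$ converges, then by (G4) its sum equals $F$. The sum is then single valued, and contains only integer powers. Therefore *one non–integer power forces $\hat F$ to diverge*.

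**Solving for the frequency.** Let $E\sim\hat E$ be a vector of functions tending to $0$ in a sector. Let $G(\eta,e)$ be holomorphic, with $G(0,0)=0$ and $\partial_\eta G(0,0)\ne0$. We claim that the unique small solution of

$$
G\big(\eta,E(w+\eta)\big)=0 \tag{2.12}
$$

has a Gevrey expansion in $w^{-1/N}$ in the same sector.

The implicit function theorem rewrites (2.12) as $\eta=L(E(w+\eta))$, with $L$ holomorphic and $L(0)=0$. This is a contraction for large $w$, since $E$ and $E'$ tend to $0$. By (G2), complete $E$ to a family of functions with expansion $\hat E$, on sectors covering $\mathbb R/2\pi N\mathbb Z$. These functions differ by exponentially small amounts, and so do the corresponding fixed points. The claim follows from (G3). It holds uniformly when $G$ ranges over a compact family.

Several ingredients above are classical. Expressing a Stokes multiplier through spectral determinants, as in (2.10), goes back to Sibuya and Voros [15]. Such relations have been applied to a scaled equation near the black hole singularity in [12, 16]. Summability at regular points is known in greater generality [17], and the cross–ratios of recessive solutions used below are those of [18]. What we add is the Gevrey expansion (2.7) for the full potential, with all its fractional powers.

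## 3. Asymptotically de Sitter Spacetimes

Take $D=4$, $\kappa=1$ and $a<0$, with $f$ having three distinct real zeros $r_F<0<r_H<r_C$. The surface gravities $k_H$ and $k_C$ are both taken positive. We put $s=i\omega$ and use the coordinate $\xi=r^2/2b+\cdots$ of (1.2).

The rays $\arg\xi=0$ and $\arg\xi=\pm2\pi$ are the real segments from $r=0$ to $r_H$ and to $r_F$. The rays $\arg\xi=\pm\pi$ leave the origin in the imaginary directions, as trajectories of the vector field $-Q(u)\partial_u$.

A trajectory of a complex polynomial vector field is closed, reaches infinity in finite time, or tends to a zero [19]. Our two trajectories cannot meet the real axis, which is invariant. Nor can they return to $u=\infty$, since the only trajectories arriving there are real. They therefore tend to the only attracting zero, $u=1/r_C$.

Attraction persists under a small rotation of the field. So the wedges $|l|\le2$ are free for $\Theta=(-\delta,\delta)$ with $\delta$ small, and $\Sigma$ is the sector $|\arg s|<\pi/2+\delta$.

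By (2.8) we may rescale the recessive solutions so that $[\chi_l,\chi_{l+1}]=1$. Then $\chi_{l-1}+\chi_{l+1}=c_l\chi_l$, with $c_l=[\chi_{l-1},\chi_{l+1}]$. For $l=0,-1$, define

$$
\tau_l=c_lc_{l+1}=\frac{[\chi_{l-1},\chi_{l+1}][\chi_l,\chi_{l+2}]}{[\chi_{l-1},\chi_l][\chi_{l+1},\chi_{l+2}]} .
$$

The last expression does not depend on normalizations, so $\tau_l$ is meromorphic in the plane. By (2.8) and (2.9), in $\Sigma$,

$$
\tau_0\sim\hat\tau(s),\qquad\tau_{-1}\sim\hat\tau(e^{i\pi}s),\qquad \hat\tau(s)=\hat\sigma(s)\,\hat\sigma(e^{-i\pi}s)=2+2\cos\pi j+\cdots. \tag{3.1}
$$

We next compute in two ways the trace of the monodromy $M$ along a clockwise loop enclosing $r_H$ and $r_C$.

In the upper half $r$–plane, $\chi_0,\chi_1,\chi_2$ are Frobenius solutions at $r_H,r_C,r_F$. In the lower half–plane, the Frobenius solutions with the same exponents are $\chi_0,\chi_{-1},\chi_{-2}$. The two half–planes are identified across $(0,r_H)$. The clockwise monodromies of $\chi_0$ at $r_H$ and of $\chi_1$ at $r_C$ are

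$$
e_H=e^{-i\pi s/k_H},\qquad e_C=e^{-i\pi s/k_C}.
$$

Continuing downwards through $(r_H,r_C)$ sends $\chi_0$ to $e_H\chi_0$, and $\chi_1$ to a multiple of $\chi_{-1}$. Conservation of the Wronskian fixes that multiple to be $-1/e_H$. Continuing instead through $(r_C,\infty)$ adds a factor $e_C$, so $M\chi_1=-(e_C/e_H)\chi_{-1}$.

There is no monodromy at $r=\infty$, so this last path is equivalent to one through $(-\infty,r_F)$. It thus sends $\chi_2$ to a multiple of $\chi_{-2}$, and the Wronskian gives $M\chi_2=(e_H/e_C)\chi_{-2}$. The recursion gives $[\chi_{-1},\chi_2]=\tau_0-1$ and $[\chi_{-2},\chi_1]=\tau_{-1}-1$. Therefore

$$
\operatorname{tr}M=[M\chi_1,\chi_2]+[\chi_1,M\chi_2]=-\frac{e_C}{e_H}(\tau_0-1)-\frac{e_H}{e_C}(\tau_{-1}-1). \tag{3.2}
$$

For the second computation, take the Frobenius solutions $\chi_h^\pm=|r-r_h|^{\pm s/2k_h}(1+\cdots)$ on $(r_H,r_C)$. They diagonalize the two local monodromies, whose product is conjugate to $M$. Multiplying the two matrices gives

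$$
\operatorname{tr}M-e_He_C-\frac1{e_He_C}=-\Big(e_H-\frac1{e_H}\Big)\Big(e_C-\frac1{e_C}\Big)\frac{[\chi_H^+,\chi_C^+][\chi_H^-,\chi_C^-]}{[\chi_H^+,\chi_H^-][\chi_C^+,\chi_C^-]} .
$$

Each Wronskian in the denominator is a nonzero constant times $s$. By the reflection formula for $\Gamma$, the right–hand side is a nonzero constant times $J(s)J(-s)$, where

$$
J(s)=\frac{[\chi_H^+,\chi_C^+]}{\Gamma(1+s/k_H)\,\Gamma(1+s/k_C)} .
$$

The function $J$ is entire, and $\omega$ is quasinormal exactly when $J(-s)=0$. This includes the resonant values $s\in k_h\mathbb N$. At such a value, $\chi_h^-/\Gamma(1-s/k_h)$ either spans the solutions obeying the horizon condition, or vanishes, in which case all solutions obey it.

By (2.8), $J(s)\ne0$ for large $s$ with $\operatorname{Re}s\ge0$. So all large quasinormal frequencies have $\operatorname{Re}s>0$, and there they coincide with the zeros of $J(s)J(-s)$. Combining this with (3.2) and (G4), we have proved the following.

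**Theorem 1.** *Let $s=i\omega$ and $\theta_\pm=\pi s\,(1/k_C\pm1/k_H)$. The quasinormal frequencies of sufficiently large modulus are exactly the large solutions, with $\operatorname{Re}s>0$, of*

$$
2\cos\theta_++\big(\tau_0(s)-1\big)e^{-i\theta_-}+\big(\tau_{-1}(s)-1\big)e^{i\theta_-}=0 . \tag{3.3}
$$

*The functions $\tau_0$ and $\tau_{-1}$ are the Borel sums, along the positive real axis, of the series $\hat\tau(s)$ and $\hat\tau(e^{i\pi}s)$ in (3.1). For $j=0,2$ these series diverge.*

The last assertion follows from the divergence criterion, because (2.11) gives

$$
\hat\tau(s)=4+\frac{(1+i)\,\Gamma(1/4)^4}{12\,\pi^{3/2}\sqrt{bs}}\times
\begin{cases}3\ell(\ell+1)+1,&j=0\\ \ell(\ell+1)-1,&j=2\end{cases}
\;+\;O(1/s). \tag{3.4}
$$

Individual frequencies are Borel sums as well. Keeping only the constant term of $\hat\tau$ reduces (3.3) to

$$
\mathcal C(s)\equiv\cos\theta_++(1+2\cos\pi j)\cos\theta_-=0 . \tag{3.5}
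$$

The roots of (3.5) have bounded imaginary part, since otherwise $\cos\theta_+$ dominates. Fix $\epsilon>0$, and let $s_*$ be a root with $\operatorname{Re}s_*$ large and $|\mathcal C'(s_*)|\ge\epsilon$.

For $s=s_*+\eta$, equation (3.3) has the form (2.12) with $w=s_*$. The function $G$ depends on $s_*$ only through the phases $e^{i\theta_\pm(s_*)}$, which range over a compact set. Hold these phases fixed and let $w$ vary in $\Sigma$. Then $\eta(w)$ has a Gevrey expansion in $w^{-1/2}$, and (G4) applies. So *the quasinormal frequency near $s_*$ is exactly $s_*$ plus the Borel sum of its correction series, evaluated at $w=s_*$*.

We now compare with earlier work. For $j=0,2$, equation (3.5) is the result of [2], where $k_C$ has the opposite sign. For $j=1$ it factorizes into the two equally spaced families found there. First corrections were studied in [7].

As a check on (3.4), let $k_C\to0$ formally, with $b=1$ and $\operatorname{Re}\omega>0$. Then (3.3) becomes $e^{4\pi\omega}=1-\tau_0$. For $j=2$ and $s\approx n/2$, the correction to $4\pi\omega$ is

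$$
\frac{(1+i)(\ell^2+\ell-1)\,\Gamma(1/4)^4}{18\sqrt2\,\pi^{3/2}\sqrt n},
$$

which is the Schwarzschild correction of [4, 5] in our conventions.

## 4. Asymptotically Anti–de Sitter Spacetimes

Let $a>0$, $D\ge4$ and $j\in\{0,2\}$. We take the horizon radius as the unit of length, so $b=a+\kappa$ and $Q'(1)=-2k_H$.

We assume that $Q$ has simple zeros. A double zero would require $\kappa=1$, $u^m=2/((m+2)b)$ and $u^2=-a(m+2)/m$. The assumption therefore excludes one black hole size when $D\equiv3\pmod4$, and nothing otherwise.

**The path from the boundary to the singularity.** Put $y=\int_0^udu/Q$. Passing above $u=1$, the singularity is reached at

$$
p=P+\frac{i\pi}{2k_H},\qquad P=\mathrm{P.V.}\!\int_0^\infty\frac{du}{Q}=\int_0^1\left[\frac1{Q(u)}+\frac1{u^2Q(1/u)}\right]du . \tag{4.1}
$$

For $0<u<1$ we have

$$
-u^2Q(1/u)=u^{-m}\big[a(1-u^{m+2})+\kappa(1-u^m)\big]>Q(u)>0 .
$$

Hence $P>0$, and $\vartheta=\arg p$ lies in $(0,\pi/2)$.

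Let $\beta=(\pi-\vartheta)/N$. There is no zero of $Q$ with $0<\arg u\le\beta$, because there the two sides of $au^{-2}+\kappa=bu^m$ have imaginary parts of opposite signs. On the ray $u=\rho e^{i\beta}$,

$$
|Q|^2\,\frac{dy}{d\rho}=ae^{i\beta}+\kappa\rho^2e^{-i\beta}+b\rho^{m+2}e^{i\vartheta}.
$$

The real part is positive, so the image of this ray is a graph over $[0,P]$ joining $0$ to $p$. Moreover,

$$
|Q|^2\operatorname{Im}\Big(e^{-i\vartheta}\frac{dy}{d\rho}\Big)=a\sin(\beta-\vartheta)-\kappa\rho^2\sin(\beta+\vartheta)
$$

is non–increasing in $\rho$, while $\operatorname{Im}(e^{-i\vartheta}y)$ vanishes at both ends. The graph therefore lies on or above the segment $[0,p]$.

The intervals $0<u<1$ and $u>1$ map onto $\mathbb R_+$ and $p+\mathbb R_+$. By the argument principle, $y$ maps the sector $0<\arg u<\beta$ conformally onto the region bounded by these three curves. Now apply Schwarz reflection in the two horizontal sides. We find that $u(y)$ is holomorphic and nonzero on:

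- the closed triangle with vertices $0,p,\bar p$, with the vertices removed;
- the half–plane $\operatorname{Re}y>P$, where it has period $p-\bar p$ and tends to $1$ as $\operatorname{Re}y\to\infty$.

From now on let $z=y/p$, $k=p\omega$ and $s=-ik$. Equation (1.1) takes the form (2.1), with the boundary at $z=0$ and the singularity at $z=1$.

**Free wedges.** We claim that, for small $\delta>0$, both wedges

$$
\mathcal D_f=\{0<\arg z<\delta\},\qquad\mathcal D_b=\{0<\arg(1-z)<\delta\}
$$

are free.

Horizontal lines in the $z$–plane are trajectories of $pQ(u)\partial_u$. Continue $u$ along the positive $z$–axis, passing above each point where $u=\infty$. Only finitely many trajectories leave infinity, and our rule assigns distinct outgoing trajectories to distinct incoming ones. There are therefore two possibilities.

In the first, after finitely many passages the trajectory tends to a zero of $Q$, which is simple and hence attracting. A thin wedge above the axis is then free, by continuity on the bounded part and by attraction on the rest.

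In the second, the broken trajectory is periodic. The horizontal lines just above the axis are then closed orbits. Closed orbits fill the basin of a center, which is a half–infinite cylinder in the coordinate $z$ [19]. Our orbits become unbounded as $\operatorname{Im}z\to0$, so the real axis is the edge of that cylinder. Thus $u$ continues to all of $\operatorname{Im}z>0$ and tends to the center. It does not vanish there, since the orbit through $u=0$ reaches infinity and so is not closed.

This proves the claim for $\mathcal D_f$. The same argument in the coordinate $1-z$ proves it for $\mathcal D_b$.

We also take $\delta<\pi/2-\vartheta$, and set $\Theta=(0,\delta)$. Then $\Sigma$ is the sector $-\delta<\arg k<\pi$. Let $\chi_f$ and $\chi_b$ be the recessive solutions of $\mathcal D_f$ and $\mathcal D_b$, and let $\chi_H$ be the solution obeying the horizon condition.

At the boundary, $\chi_f$ and $\chi_b$ are the solutions labeled $l=0$ and $l=-1$ in section 2.

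At the singularity we use $\xi=z-1$, with $\arg\xi=-\pi$ on the interval $(0,1)$. The wedge $l=0$ lies in the half–plane $\operatorname{Re}y>P$, the wedge $l=-1$ is $\mathcal D_b$, and the wedge $l=-2$ lies in $\mathcal D_f$. So $\chi_f,\chi_b,\chi_H$ are the three consecutive solutions $l=-2,-1,0$.

**The quantization condition.** Let $\Phi_0$ be the Frobenius solution at the boundary. For large $s\in\Sigma$, expand $\Phi_0$ and $\chi_H$ in the basis $\chi_f,\chi_b$. They are proportional exactly when

$$
X\equiv\frac{[\Phi_0,\chi_b]}{[\chi_f,\Phi_0]}\cdot\frac{[\chi_f,\chi_H]}{[\chi_H,\chi_b]}=1 . \tag{4.2}
$$

The cross–ratio $X$ does not depend on normalizations, so it is meromorphic in the whole plane.

We use a single primitive $\hat S$ on the simply connected domain $\mathcal D_f\cup(0,1)\cup\mathcal D_b$. Let $\hat h_f,\hat h_b$ be the amplitudes of $\chi_f,\chi_b$ in the coordinate $z$. In the coordinate $\xi$ they become $e^{-s}\hat h_f$ and $e^{s}\hat h_b$.

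Let $\hat q_0$ be the series (2.7) at the boundary, which contains only integer powers. Equations (2.8) and (2.9) give

$$
\frac{[\Phi_0,\chi_b]}{[\chi_f,\Phi_0]}\sim\frac{\hat h_b}{\hat h_f}\,e^{-i\pi(\nu+1/2)}\,e^{\hat q_0(e^{i\pi}s)-\hat q_0(s)},\qquad
\frac{[\chi_f,\chi_H]}{[\chi_H,\chi_b]}\sim-i\,e^{-2s}\,\frac{\hat h_f}{\hat h_b}\,\hat\sigma(e^{i\pi}s).
$$

In particular, none of the four Wronskians vanishes for large $s\in\Sigma$. We conclude that $X=e^{2ik}T$, where

$$
T\sim\hat T=-e^{-i\pi\nu}\,\hat\sigma(e^{i\pi}s)\,e^{\hat q_0(e^{i\pi}s)-\hat q_0(s)}\qquad\text{for }-\delta<\arg k<\pi . \tag{4.3}
$$

The constant term is $T_0=-2\cos(\pi j/2)e^{-i\pi\nu}$. Put $E=\frac1{2i}\log(T/T_0)$. Condition (4.2) then reads, exactly,

$$
k+E(k)=w_n,\qquad w_n=\pi\Big(n+\frac{2\nu+j-2}{4}\Big)+\frac i2\log2,\qquad n\in\mathbb Z . \tag{4.4}
$$

By (2.12), the equation $k+E(k)=w$ has a unique solution $k=w+F(w)$ with $F$ small. Moreover $F\sim\hat F$ for $-\delta<\arg w<\pi$. It follows that the large quasinormal frequencies with $-\vartheta-\delta/2\le\arg\omega\le\pi/2$ are precisely $(w_n+F(w_n))/p$, for $n$ large and positive.

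If $g\neq0$, then $\hat T$ contains a non–integer power by (2.11), so it diverges by the criterion of section 2. Convergence of $\hat F$ would imply convergence of $\hat E$, by the inverse function theorem in the variable $w^{-1/N}$. Hence $\hat F$ diverges too.

**There are no other large frequencies.** By the symmetry $\omega\to-\bar\omega$, it remains to examine $-\pi+\vartheta+\delta/2\le\arg\omega\le-\vartheta-\delta/2$. For this paragraph we return to the coordinate $y$ and write $t=i\omega$. Both $|\arg(tp)|$ and $|\arg(t\bar p)|$ are at most $\pi/2-\delta/2$.

Let $\Phi_1$ be the Frobenius solution at $p$, with $\gamma=(j+1)/2$. Let $\tilde\Phi_1(y)=\Phi_1(y+p-\bar p)$ be its translate to $\bar p$. A quasinormal mode satisfies $\Phi_0(y+p-\bar p)=e^{t(p-\bar p)}\Phi_0(y)$ in the half–plane $\operatorname{Re}y>P$. Consequently

$$
e^{-tp}[\Phi_1,\Phi_0]=e^{-t\bar p}[\tilde\Phi_1,\Phi_0]. \tag{4.5}
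$$

We evaluate the two sides at the midpoints of $[0,p]$ and $[0,\bar p]$, using (2.6). At these points $\arg(y-p)=\vartheta-\pi$ and $\arg(y-\bar p)=\pi-\vartheta$. Up to factors $1+o(1)$,

$$
\Phi_0=C_\nu t^{-\nu-1/2}e^{ty},\qquad
\Phi_1=C_{j/2}(e^{i\pi}t)^{-\gamma}e^{-t(y-p)},\qquad
\tilde\Phi_1=C_{j/2}(e^{-i\pi}t)^{-\gamma}e^{-t(y-\bar p)} .
$$

These estimates may be differentiated, since they hold on open sets. The ratio of the two sides of (4.5) therefore tends to $e^{-2\pi i\gamma}=-1$. So (4.5) fails for large $|\omega|$. Applying (G4) to $F$, we have proved our main result.

**Theorem 2.** *Consider a Schwarzschild AdS black hole or brane in $D\geq4$ with simple complex horizons, and a scalar or gravitational perturbation as in section 1. Let $p$ and $w_n$ be given by (4.1) and (4.4). There exist $\delta>0$ and a series $\hat F=\sum_{i\ge1}F_iw^{-i/(D-2)}$ with the following properties.*

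1. *Apart from finitely many, the quasinormal frequencies are $\omega_n$ and $-\bar\omega_n$, for $n\ge n_0$. Moreover $p\,\omega_n-w_n$ has the asymptotic expansion $\hat F(w_n)$, with the remainder bounds (2.2).*

2. *For each $\theta\in(-\frac\pi2,-\frac\pi2+\delta)$ and all sufficiently large $n$,*

$$
\boxed{\;p\,\omega_n=w_n+\int_0^{e^{i\theta}\infty}e^{-w_n\zeta}B(\zeta)\,d\zeta,\qquad B(\zeta)=\sum_{i\ge1}\frac{F_i\,\zeta^{\,i/(D-2)-1}}{\Gamma\big(i/(D-2)\big)}\;} \tag{4.6}
$$

   *The series for $B$ converges near the origin, and $B$ is continued analytically along the ray.*

3. *The series $\hat F$ diverges whenever $g\ne0$. This includes every spherical black hole, every brane at nonzero momentum, and all massless scalar and gravitational cases above.*

An asymptotic expansion is unique, so any correct perturbative calculation of the overtones produces the coefficients in (4.6). Truncating (2.2) at an order that is a small fixed multiple of $n$ already gives $\omega_n$ with an error $O(e^{-c'n})$, for some $c'>0$.

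The rescaling from $y$ to $z$ replaces $g$ by $gp^\alpha$. By (2.11), the first non–integer power in $\hat F$ is therefore

$$
-\frac i2\,e^{-i\pi\alpha/2}\,c\,p^\alpha\,w^{-\alpha}.
$$

For the massless scalar in $D=4$ this gives

$$
p\,\omega_n=w_n+\frac{e^{i\pi/4}(3\lambda+\kappa)\,\Gamma(1/4)^4}{96\,\pi^{3/2}}\sqrt{\frac{p}{b\,w_n}}+O(1/n),\qquad w_n=\pi\Big(n+\frac14\Big)+\frac i2\log2 .
$$

We again compare with the literature. For the four dimensional brane, which is the large black hole limit, $p=2\pi\sqrt3\,e^{i\pi/3}/(9a)$. This is the complex conjugate of $x_0$ in [2]. Since $\arctan(i/3)=\frac i2\log2$, dropping the integral in (4.6) gives the offset and gap found there.

For $j=0$ and general $\nu$, the leading condition $1+2e^{i(2p\omega-\pi\nu)}=0$ agrees with [9]. The exponent $\alpha=(D-3)/(D-2)$ is that of [6]. For the five dimensional brane at zero momentum, $\alpha=4/3$, as in [8]. Theorem 2 shows that these are the first terms of a divergent series which determines each high overtone completely.

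The closest summability results concern different series. In [10], exact WKB analysis is applied to the five dimensional brane with the wave number as the large parameter. In [11], the Borel sum of the high–energy expansion of the retarded correlator is found to reproduce that correlator in a wedge of the upper half–plane, for odd $D$. That wedge contains no quasinormal frequencies. The works [12] derive transseries for spectral functions, and relate the WKB action to the asymptotic spectrum.

## 5. Future Directions

Our results hold beyond a threshold that we have not estimated, and $n$ labels the modes by (4.4) rather than by counting from the fundamental. Explicit constants in (2.5) and (G3) would show how low an overtone (4.6) can reach.

We have also not located the singularities of $B$. One expects them at the complex travel times of null rays reflected by the singularity [20] and at thermal periods. They would fix the large–order growth of the $F_i$. They would also determine the exponential terms that may be needed if the ray in (4.6) is rotated to the real axis, a direction about which Theorem 2 makes no claim.

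For massive scalars in even $D$, the residues in section 2 need not vanish, and the expansion should then contain logarithms. Electromagnetic perturbations of four dimensional AdS black holes, for which $\hat\sigma$ has no constant term, and scalar–type gravitational perturbations are also left open. Finally, formulae (2.7)–(2.10) use only the local form of the potential, the vanishing of residues and the existence of free wedges. It is natural to try them on charged black holes and on higher dimensional dS solutions.
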